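\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Vb}{V_\bullet}
\newcommand{\Vw}{V_\circ}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\title[Kerov polynomials and convex cones]{A short proof of the
combinatorial formula \\ for Kerov character polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dołęga, Féray and Śniady that the
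coefficients of Kerov character polynomials count factorizations of a cycle
satisfying a strict marriage condition. To a colored bipartite graph we attach
a convex cone which is a linear subspace exactly when this condition holds.
The theorem then follows from the Stanley--Féray character formula by
additivity of the Euler characteristic. The argument also covers the
generalized Kerov polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normalized characters}
Let $\lambda$ be a Young diagram with $n$ boxes and let $\rho^\lambda$ be the
associated irreducible representation of the symmetric group $\Sym(n)$. The
\emph{normalized character} of a permutation $\pi\in\Sym(k)$ is
$$ \Sigma_\pi(\lambda)= n(n-1)\cdots(n-k+1)\,
\frac{\Tr\rho^\lambda(\pi)}{\dim\rho^\lambda} $$
for $k\leq n$, where $\Sym(k)$ is embedded in $\Sym(n)$ in the usual way, and
$\Sigma_\pi(\lambda)=0$ for $k>n$. We view $\Sigma_\pi$ as a function on the
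set of all Young diagrams. For $\pi=(1,2,\dots,k)$ it is abbreviated to
$\Sigma_k$.

\subsection{Free cumulants}
For an integer $s\geq 1$, let $s\lambda$ be the diagram in which every box of
$\lambda$ has been replaced by an $s\times s$ square. The \emph{free cumulants}
$R_2,R_3,\dots$ are the functions
\begin{equation}
\label{eq:def-R}
R_{k+1}(\lambda)=\lim_{s\to\infty}\frac{\Sigma_k(s\lambda)}{s^{k+1}}.
\end{equation}
By the work of Biane \cite{Bia98,Bia03} they agree with the free cumulants of
the transition measure of $\lambda$. We shall only need \eqref{eq:def-R}.

\subsection{Kerov character polynomials}
\label{subsec:kerov}
Kerov discovered that every $\Sigma_\pi$ is a polynomial in $R_2,R_3,\dots$
whose coefficients do not depend on $\lambda$; for proofs see
\cite{Bia03,IO02}. In the case of a cycle one writes
$$ \Sigma_k=K_k(R_2,R_3,\dots) $$
and calls $K_k$ the \emph{Kerov character polynomial}. For instance,
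$K_3=R_4+R_2$ and $K_5=R_6+15R_4+5R_2^2+8R_2$.

Kerov conjectured that the coefficients of $K_k$ are non-negative integers.
This was proved by Féray \cite{Fer09} by means of an algorithm which rewrites
bipartite maps as signed sums of forests. Dołęga, Féray and Śniady
\cite{DFS10} then determined what the coefficients count, and gave two proofs.
Later Féray \cite[Section 6]{Fer15} simplified the argument with the help of
his description of all linear relations between the generating functions of
bipartite graphs.

\subsection{The main result}
Our purpose is to give a much shorter proof of the formula of \cite{DFS10}.
We write $C(\sigma)$ for the set of cycles of a permutation $\sigma$.

\begin{theorem}[{\cite[Theorem 1.4]{DFS10}}]
\label{theo:main}
Fix $k\geq 1$ and non-negative integers $s_2,s_3,\dots$, almost all zero. The
coefficient of $R_2^{s_2}R_3^{s_3}\cdots$ in $K_k$ counts the triples
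$(\sigma_1,\sigma_2,q)$ such that:
\begin{enumerate}[label=(\alph*)]
\item \label{cond:a} $\sigma_1,\sigma_2\in\Sym(k)$ and
$\sigma_1\sigma_2=(1,2,\dots,k)$;
\item \label{cond:b} $|C(\sigma_2)|=s_2+s_3+\cdots$;
\item \label{cond:c} $|C(\sigma_1)|+|C(\sigma_2)|=2s_2+3s_3+\cdots$;
\item \label{cond:d} $q:C(\sigma_2)\to\{2,3,\dots\}$ takes each value $i$
exactly $s_i$ times;
\item \label{cond:e} whenever $\emptyset\neq A\subsetneq C(\sigma_2)$, the
number of cycles of $\sigma_1$ which meet some cycle from $A$ exceeds
$\sum_{v\in A}\big(q(v)-1\big)$.
\end{enumerate}
\end{theorem}

\subsection{Characters on several cycles}
For $k_1,\dots,k_l\geq 1$ let $\pi_{k_1,\dots,k_l}$ be the permutation
$(1,\dots,k_1)(k_1+1,\dots,k_1+k_2)\cdots$ of $k_1+\cdots+k_l$ letters. The
\emph{cumulants} $\kappa_{k_1,\dots,k_l}$ are defined recursively by
\begin{equation}
\label{eq:def-kappa}
\Sigma_{\pi_{k_1,\dots,k_l}}=\sum_{\Pi}\ \prod_{B\in\Pi}\kappa_{(k_i:\,i\in B)},
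\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,l\}$. They are
polynomials in the characters, and hence in the free cumulants. The
\emph{generalized Kerov polynomial} is given by
$$(-1)^{l-1}\kappa_{k_1,\dots,k_l}=K_{k_1,\dots,k_l}(R_2,R_3,\dots).$$
Our proof applies to it as well.

\begin{theorem}[{\cite[Theorem 1.6]{DFS10}}]
\label{theo:general}
The coefficient of $R_2^{s_2}R_3^{s_3}\cdots$ in $K_{k_1,\dots,k_l}$ counts the
triples $(\sigma_1,\sigma_2,q)$ which satisfy \ref{cond:b}--\ref{cond:e} and
\begin{enumerate}[label=(\alph*')]
\item $\sigma_1\sigma_2=\pi_{k_1,\dots,k_l}$, and $\sigma_1,\sigma_2$ generate
a transitive subgroup of $\Sym(k_1+\cdots+k_l)$.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proof: convex cones}
The Stanley--Féray formula writes characters and free cumulants as linear
combinations of functions $N_G$ indexed by bipartite graphs. We would like to
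replace each $N_G$ by a signed count of the colorings of $G$ allowed by
\ref{cond:c} and \ref{cond:e}, because this turns $\Sigma_k=K_k(R_2,R_3,\dots)$
into Theorem~\ref{theo:main}. The difficulty is that the $N_G$ are linearly
dependent, so the replacement has to respect all their relations. This plan is
Féray's \cite[Section 6]{Fer15}; it goes back to \cite[Section 8]{DFS10}.

What is new here is the way around the difficulty. To a colored graph we attach
the convex cone
$$ \Big\{x:\ \sum_{w\text{ white}}\ \max_{v\sim w}x_v\ \leq
\sum_{v\text{ black}}\big(q(v)-1\big)x_v\Big\}. $$
An exponential substitution turns any relation between the $N_G$ into a
relation between the indicator functions of these cones. The Euler
characteristic of a cone vanishes unless the cone is a linear subspace, and our
cone is a linear subspace precisely for the allowed colorings.

We quote two results, both of which the earlier proofs also use: the existence
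of Kerov polynomials (Section~\ref{subsec:kerov}) and the Stanley--Féray
formula (Theorem~\ref{theo:SF}). Everything else is proved below. In particular
no result of \cite{DFS10,Fer09,Fer15} is used.

\subsection{Overview of the paper}
Section~\ref{sec:graphs} sets up the language of bipartite graphs, and
Section~\ref{sec:toy} shows the method on one small relation. The lemmas on
cones are proved in Section~\ref{sec:lemmas}, and Theorems~\ref{theo:main}
and~\ref{theo:general} are deduced from them in Section~\ref{sec:proof}.
Section~\ref{sec:comparison} compares the argument with earlier work.

\section{Bipartite graphs and Stanley--Féray character formula}
\label{sec:graphs}

In this section we attach to each bipartite graph $G$ a function $N_G$, which
describes characters, and a polynomial $E_G$, which describes the colorings in
Theorem~\ref{theo:main}.

\subsection{Bipartite graphs}
A \emph{graph} $G$ will always be a finite bipartite graph without isolated
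vertices, with a set $\Vb=\Vb(G)$ of black vertices and a set $\Vw=\Vw(G)$ of
white vertices. The empty graph is allowed. We write $v\sim w$ for adjacency,
$\Gamma(A)$ for the set of neighbors of $A\subseteq\Vb$, and $c(G)$ for the
number of connected components.

For $\sigma_1,\sigma_2\in\Sym(k)$, the graph $G(\sigma_1,\sigma_2)$ has
$\Vw=C(\sigma_1)$ and $\Vb=C(\sigma_2)$, and two cycles are adjacent when they
meet. It has at most $k$ edges. Its components correspond to the orbits of the
group $\langle\sigma_1,\sigma_2\rangle$, so it is connected if
$\sigma_1\sigma_2=(1,\dots,k)$.

\subsection{Stanley--Féray character formula}
Let $N_G(\lambda)$ be the number of ways to assign rows of $\lambda$ to the
black vertices and columns of $\lambda$ to the white vertices so that, for
every edge, the row and the column of its endpoints cross in a box of
$\lambda$. Choosing the rows first, we get
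\begin{equation}
\label{eq:def-N}
N_G(\lambda)=\sum_{\phi:\Vb\to\{\text{rows of }\lambda\}}\ \prod_{w\in\Vw}\
\min_{v\sim w}\lambda_{\phi(v)} .
\end{equation}
Clearly $N_{G\sqcup H}=N_GN_H$ and
$N_G(s\lambda)=s^{|\Vb|+|\Vw|}N_G(\lambda)$.

The following formula was conjectured by Stanley \cite{Sta06} and proved by
Féray \cite{Fer10}. We use the form given in \cite[Theorem 2]{FS11}. (For
diagrams with fewer than $k$ boxes both sides vanish, by
\cite[Lemma 6]{FS11}.)

\begin{theorem}
\label{theo:SF}
For every $\pi\in\Sym(k)$,
$$ \Sigma_\pi=\sum_{\substack{\sigma_1,\sigma_2\in\Sym(k)\\
\sigma_1\sigma_2=\pi}}\sgn(\sigma_1)\,N_{G(\sigma_1,\sigma_2)}. $$
\end{theorem}

Here $\sgn(\sigma_1)=\sgn(\pi)\sgn(\sigma_2)=(-1)^{|C(\pi)|+|C(\sigma_2)|}$,
so that
\begin{equation}
\label{eq:Sigma}
\Sigma_k=\sum_{\sigma_1\sigma_2=(1,\dots,k)}(-1)^{|C(\sigma_2)|-1}\,
N_{G(\sigma_1,\sigma_2)}.
\end{equation}
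The graphs in this sum are connected and have at most $k$ edges, hence at most
$k+1$ vertices. Therefore, as observed in \cite[Theorem 9]{FS11}, the limit
\eqref{eq:def-R} equals
\begin{equation}
\label{eq:R}
R_{k+1}=\sum_{\substack{\sigma_1\sigma_2=(1,\dots,k)\\
|C(\sigma_1)|+|C(\sigma_2)|=k+1}}(-1)^{|C(\sigma_2)|-1}\,
N_{G(\sigma_1,\sigma_2)}.
\end{equation}

\subsection{Admissible colorings}
A \emph{coloring} of $G$ is a map $q:\Vb\to\{2,3,\dots\}$. A coloring of a
connected graph is \emph{admissible} if
$$ |\Gamma(A)|\geq\sum_{v\in A}\big(q(v)-1\big)\qquad\text{for all }
A\subseteq\Vb, $$
with equality exactly for $A=\emptyset$ and $A=\Vb$. A coloring of an arbitrary
graph is admissible if it is admissible on each component. The colors of an
admissible coloring add up to $|\Vb|+|\Vw|$, so
$$ E_G=\sum_{q\text{ admissible}}\ \prod_{v\in\Vb}y_{q(v)} $$
is a polynomial in indeterminates $y_2,y_3,\dots$. By definition
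$E_{G\sqcup H}=E_GE_H$.

\section{Toy example: two black vertices}
\label{sec:toy}

This section is only an illustration. Let $Q$ be the cycle with four edges, $P$
the path with three edges, and $M$ the union of two disjoint edges. Summing the
identity
$$ \min(a,b)^2=a\min(a,b)+b\min(a,b)-ab $$
over all pairs of rows, with lengths $a$ and $b$, gives $N_Q=2N_P-N_M$.

Now color both black vertices with $2$, and divide the identity by $ab$. Put
$a=e^{-tx_1}$ and $b=e^{-tx_2}$ with $t>0$. The result is
$$ e^{-t|x_1-x_2|}=e^{-t\max(x_1-x_2,\,0)}+e^{-t\max(x_2-x_1,\,0)}-1. $$
Keeping only the terms which do not decay as $t\to\infty$, we obtain
$$ \one_{\{x_1=x_2\}}=\one_{\{x_1\leq x_2\}}+\one_{\{x_2\leq x_1\}}
-\one_{\R^2}. $$
A line, a closed half-plane and a plane have Euler characteristics $-1$, $0$
and $1$, so this relation yields $-1=0+0-1$. These numbers are the coefficients
of $y_2^2$ in $(-1)^{c(G)}E_G$, since $E_Q=y_2^2$, $E_P=0$ and $E_M=y_2^2$.
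Thus the polynomials $(-1)^{c(G)}E_G$ inherit the relation between the $N_G$.
The general case works in the same way.

\section{Geometric lemmas}
\label{sec:lemmas}

The goal of this section is Proposition~\ref{prop:relations}, which transfers
linear relations from the functions $N_G$ to the polynomials $E_G$.

\subsection{Euler characteristic}
A \emph{cone} is a subset of $\R^r$ given by finitely many inequalities
$g(x)\leq 0$, where the $g$ are linear forms. The next lemma is classical. We
include the proof, which follows Lawrence \cite{Law97}.

\begin{lemma}
\label{lem:euler}
There is a linear functional $\chi$ on the span of the indicator functions of
cones in $\R^r$ such that for every cone $Z$
$$ \chi(\one_Z)=\begin{cases}(-1)^{\dim Z}&\text{if $Z$ is a linear subspace},\\
0&\text{otherwise.}\end{cases} $$
\end{lemma}

\begin{proof}
A finite set $\HH$ of linear forms partitions $\R^r$ into non-empty
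\emph{cells} according to the signs $+,0,-$ of the forms. For a function $h$
which is constant on each cell put
$$\chi(h)=\sum_{\text{cells }D}(-1)^{\dim D}\,h(D).$$
A cell is convex and open in its linear span. So when a form is added to $\HH$,
a cell of dimension $d$ either stays intact or splits into three cells of
dimensions $d$, $d$, $d-1$. Hence $\chi(h)$ does not depend on the choice of
$\HH$, and it is linear in $h$. A non-empty set $D$ given by linear equations
and strict linear inequalities, all homogeneous, is a cell for a suitable
$\HH$, so $\chi(\one_D)=(-1)^{\dim D}$. This covers linear subspaces.

Let $Z$ be a cone different from its linear span $U$. Write
$$Z=\{x\in U: g_1(x)\leq 0,\dots,g_m(x)\leq 0\},$$
where $m\geq1$ and no $g_j$ vanishes identically on $U$. Each $g_j$ is negative
at some point of $Z$, so all of them are negative at the sum $z$ of these
points. For $J\subseteq\{1,\dots,m\}$ the set
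$U_J=\{x\in U: g_j(x)>0\text{ for all }j\in J\}$ contains $-z$, and therefore
$\chi(\one_{U_J})=(-1)^{\dim U}$. By inclusion-exclusion
$\one_Z=\sum_J(-1)^{|J|}\one_{U_J}$, which gives
$\chi(\one_Z)=(-1)^{\dim U}(1-1)^m=0$.
\end{proof}

\subsection{The cone of a colored graph}
For a graph $G$ with a coloring $q$, and for $x\in\R^{\Vb}$, let
\begin{equation}
\label{eq:def-f}
f(x)=\sum_{w\in\Vw}\max_{v\sim w}x_v-\sum_{v\in\Vb}\big(q(v)-1\big)x_v .
\end{equation}
This is the maximum of finitely many linear forms, one for each way of choosing
a neighbor of every white vertex. Hence $Z=\{x:f(x)\leq 0\}$ is a cone.

\begin{lemma}
\label{lem:cone}
The cone $Z$ is a linear subspace if and only if $q$ is admissible, and in this
case $\dim Z=c(G)$.
\end{lemma}

\begin{proof}
Let $L\subseteq\R^{\Vb}$ consist of the vectors which are constant on each
component of $G$, so that $\dim L=c(G)$. We show that both properties in the
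lemma are equivalent to
\begin{equation}
\label{eq:positive}
f=0\text{ on }L\qquad\text{and}\qquad f>0\text{ outside }L.
\end{equation}

If \eqref{eq:positive} holds, then $Z=L$. Conversely, assume that $Z$ is a
subspace. The quantity
$$ f(x)+f(-x)=\sum_{w\in\Vw}\Big(\max_{v\sim w}x_v-\min_{v\sim w}x_v\Big) $$
is zero on $L$ and positive outside $L$. If $x\notin L$, then $x$ and $-x$
cannot both lie in $Z$; so neither does, and $f(x)>0$. If $x\in L$, then one of
them lies in $Z$; so both do, and $f(x)=0$. This proves \eqref{eq:positive}.

It remains to compare \eqref{eq:positive} with admissibility. The function $f$
is the sum of the analogous functions of the components, which depend on
disjoint sets of variables and vanish at $0$. We may thus assume that $G$ is
connected, and then $L$ consists of the constant vectors. Since
$$ f(\one_A)=|\Gamma(A)|-\sum_{v\in A}\big(q(v)-1\big), $$
property \eqref{eq:positive} implies that $q$ is admissible. For the converse,
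let $t_0<\cdots<t_m$ be the distinct coordinates of $x$ and put
$A_j=\{v:x_v\geq t_j\}$. Then
$$ f(x)=t_0\,f(\one_{\Vb})+\sum_{j=1}^m(t_j-t_{j-1})\,f(\one_{A_j}), $$
because this identity holds for each summand of \eqref{eq:def-f}. If $q$ is
admissible, the right-hand side is zero for $m=0$ and positive for $m\geq 1$.
\end{proof}

\subsection{Application to linear relations}

\begin{proposition}
\label{prop:relations}
If a finite linear combination $\sum_G m_GN_G$ vanishes on all Young diagrams,
then
$$ \sum_G m_G\,(-1)^{|\Vb(G)|-c(G)}\,E_G=0. $$
\end{proposition}

\begin{proof}
Fix a monomial $y_{n_1}\cdots y_{n_r}=y_2^{s_2}y_3^{s_3}\cdots$, with
$r\geq 0$. Only graphs with $r$ black vertices contribute to its coefficient.
Below, $(G,\ell)$ runs over the pairs formed by such a graph and a bijection
$\ell:\Vb(G)\to\{1,\dots,r\}$. Each pair has the coloring
$v\mapsto n_{\ell(v)}$. Identifying $\R^{\Vb}$ with $\R^r$ by means of $\ell$,
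we denote its function \eqref{eq:def-f} by $f_{G,\ell}$ and its cone by
$Z_{G,\ell}\subseteq\R^r$.

Let $\lambda$ consist of $p_i$ rows of length $u_i$ for $i=1,\dots,r$, where
the $p_i$ and $u_i$ are positive integers. By \eqref{eq:def-N}, for any graph
$G$,
$$ N_G(\lambda)=\sum_{\phi:\Vb\to\{1,\dots,r\}}\ \prod_{v\in\Vb}p_{\phi(v)}
\prod_{w\in\Vw}\min_{v\sim w}u_{\phi(v)}. $$
This is a polynomial in $p_1,\dots,p_r$. The coefficient of $p_1\cdots p_r$ in
our relation is
\begin{equation}
\label{eq:min}
\sum_{(G,\ell)}m_G\prod_{w\in\Vw(G)}\min_{v\sim w}u_{\ell(v)}=0 .
\end{equation}
The left-hand side is symmetric in $u_1,\dots,u_r$. On the region
$0<u_1\leq\cdots\leq u_r$ it is a polynomial, which vanishes at all integer
points of the region. Hence \eqref{eq:min} holds for all positive real
$u_1,\dots,u_r$.

Fix $x\in\R^r$. Substitute $u_i=e^{-tx_i}$ in \eqref{eq:min} and multiply by
$\prod_i e^{t(n_i-1)x_i}$. We get
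$$ \sum_{(G,\ell)}m_G\,e^{-t f_{G,\ell}(x)}=0\qquad\text{for all }t>0. $$
The functions $t\mapsto e^{-at}$, $a\in\R$, are linearly independent. So for
each $a$ the coefficients $m_G$ of the pairs with $f_{G,\ell}(x)=a$ add up to
zero. Summing over $a\leq 0$ and recalling that $x$ was arbitrary, we obtain
$$ \sum_{(G,\ell)}m_G\,\one_{Z_{G,\ell}}=0. $$

Now apply $\chi$. By Lemmas~\ref{lem:euler} and~\ref{lem:cone}, the sum of
$m_G(-1)^{c(G)}$ over the pairs whose coloring is admissible is zero. Every
coloring which uses each color $i$ exactly $s_i$ times comes from
$s_2!\,s_3!\cdots$ bijections $\ell$. The vanishing sum is therefore
$(-1)^r s_2!\,s_3!\cdots$ times the coefficient of our monomial.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

Let $\A$ be the real linear span of the functions $N_G$. It is an algebra, and
by Proposition~\ref{prop:relations} the rule
$$ \Phi(N_G)=(-1)^{|\Vb(G)|-c(G)}\,E_G $$
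defines a linear map $\Phi:\A\to\R[y_2,y_3,\dots]$. This map is a homomorphism
of unital algebras, because $N_G$, $E_G$ and the sign are all multiplicative
under disjoint union. For a connected graph
\begin{equation}
\label{eq:connected}
\Phi\big((-1)^{|\Vb|-1}N_G\big)=E_G .
\end{equation}

\begin{lemma}
\label{lem:R}
For every $k\geq 1$ we have $\Phi(R_{k+1})=y_{k+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:connected}, $\Phi(R_{k+1})$ is the sum of
$E_{G(\sigma_1,\sigma_2)}$ over the factorizations of $(1,\dots,k)$ whose graph
has $k+1$ vertices. Let $q$ be an admissible coloring of such a graph, so that
$\sum_v q(v)=k+1$. If there were two or more black vertices, admissibility for
$A=\{v\}$ would give $\deg v\geq q(v)$ for each of them. The graph would then
have at least $k+1$ edges, which is impossible. So $\sigma_2$ has one cycle,
$\sigma_1$ has $k$ cycles, and thus $\sigma_1=\id$. The graph of this single
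factorization is a star with $k$ white leaves, and it contributes $y_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply $\Phi$ to the identity $K_k(R_2,R_3,\dots)=\Sigma_k$. Using
Lemma~\ref{lem:R} on the left, and \eqref{eq:Sigma} and \eqref{eq:connected} on
the right, we get
$$ K_k(y_2,y_3,\dots)=\sum_{\sigma_1\sigma_2=(1,\dots,k)}
E_{G(\sigma_1,\sigma_2)}. $$
Compare the coefficients of $y_2^{s_2}y_3^{s_3}\cdots$. A coloring $q$ gives
this monomial exactly when \ref{cond:b} and \ref{cond:d} hold. For such a
coloring, \ref{cond:c} is the equality required in the definition of
admissibility for $A=\Vb$, and \ref{cond:e} consists of the strict
inequalities required for the other non-empty sets $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
Let $\pi=\pi_{k_1,\dots,k_l}$, and group the terms in Theorem~\ref{theo:SF}
according to the orbits of $\langle\sigma_1,\sigma_2\rangle$. Each orbit is a
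union of cycles of $\pi$, and both $\sgn(\sigma_1)$ and
$N_{G(\sigma_1,\sigma_2)}$ are products over the orbits. Hence the sums over
transitive factorizations satisfy the recursion \eqref{eq:def-kappa}, and they
are equal to the cumulants. Since $\sgn(\sigma_1)=(-1)^{l+|C(\sigma_2)|}$, this
means that
$$ K_{k_1,\dots,k_l}(R_2,R_3,\dots)=
\sum_{\substack{\sigma_1\sigma_2=\pi\\
\langle\sigma_1,\sigma_2\rangle\text{ transitive}}}
(-1)^{|C(\sigma_2)|-1}\,N_{G(\sigma_1,\sigma_2)}. $$
All these graphs are connected. Applying $\Phi$ and comparing coefficients as
before finishes the proof.
\end{proof}

More generally, if any function $F=\sum_G m_GN_G$ is a polynomial in
$R_2,R_3,\dots$, then Lemma~\ref{lem:R} shows that this polynomial is
$\Phi(F)$. For connected graphs this is, up to the sign convention, the general
formula in the appendix to the arXiv version of \cite{DFS10}.

\section{Comparison with earlier work}
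\label{sec:comparison}

\subsection{The earlier proofs}
The first proof in \cite[Sections 2--7]{DFS10} solves for the coefficients of
$K_k$ in terms of the values of $\Sigma_k$ on multirectangular diagrams. It
requires a second family of generators $S_2,S_3,\dots$ and their expansion in
free cumulants, a system of identities between the coefficients of Stanley
polynomials, and three computations of Euler characteristics of order
complexes. None of these is needed above. We did borrow from that proof the
extraction of the coefficient of $p_1\cdots p_r$. Also, our function $f$ is the
Lovász extension \cite{Lov83} of the submodular set function used in
\cite[Section 6]{DFS10}.

The second proof, in \cite[Section 8]{DFS10}, rests on the decomposition
theorem of \cite{Fer09}. To this it adds the fact that the signed count of
admissible colorings is invariant under the local moves now called cyclic
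inclusion-exclusion \cite[Lemma 8.3]{DFS10}. That fact is obtained from the
Euler characteristic of a transportation polytope.

The closest proof to ours is the one in \cite[Section 6]{Fer15}, and
Section~\ref{sec:proof} follows its outline. There the counterpart of
Proposition~\ref{prop:relations} is deduced from the invariance just mentioned
together with a main theorem of \cite{Fer15}: cyclic inclusion-exclusion
generates all linear relations between the quasi-symmetric functions of
bipartite graphs. Our argument treats an arbitrary relation directly, so it
needs neither generators for the relations nor the invariance lemma.

\subsection{Polytopes}
Section~\ref{sec:lemmas} has a familiar meaning in convex geometry. The first
sum in \eqref{eq:def-f} is the support function of the Minkowski sum
$$ P_G=\sum_{w\in\Vw}\conv\{e_v:v\sim w\}\subseteq\R^{\Vb}, $$
a generalized permutohedron of Postnikov \cite{Pos09}, of dimension
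$|\Vb|-c(G)$. Property \eqref{eq:positive} says that the point
$\big(q(v)-1\big)_{v}$ lies in the relative interior of $P_G$. Thus
$\Phi(N_G)$ enumerates the interior lattice points of $P_G$, with the sign
$(-1)^{\dim P_G}$.

The correspondence between polytopes and exponentials of their support
functions, and the additivity of the signed relative interior, belong to the
theory of valuations; see \cite{Law88,PK93}. Cones of the same kind as $Z$
appear in the computation of the cohomology of line bundles on toric varieties
\cite[Section 3.5]{Ful93}. We claim no novelty for these ideas. The
contribution of this paper is the observation that they apply to the functions
$N_G$, and that they suffice to prove Theorem~\ref{theo:main}.

\begin{thebibliography}{DFŚ10}

\bibitem[Bia98]{Bia98}
P.~Biane, \emph{Representations of symmetric groups and free probability},
Adv. Math. \textbf{138} (1998), 126--181.

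\bibitem[Bia03]{Bia03}
P.~Biane, \emph{Characters of symmetric groups and free cumulants}, in:
Asymptotic combinatorics with applications to mathematical physics, Lecture
Notes in Math. \textbf{1815}, Springer, 2003, 185--200.

\bibitem[DFŚ10]{DFS10}
M.~Dołęga, V.~Féray and P.~Śniady, \emph{Explicit combinatorial interpretation
of Kerov character polynomials as numbers of permutation factorizations},
Adv. Math. \textbf{225} (2010), 81--120. Numbering as in arXiv:0810.3209.

\bibitem[Fér09]{Fer09}
V.~Féray, \emph{Combinatorial interpretation and positivity of Kerov's
character polynomials}, J. Algebraic Combin. \textbf{29} (2009), 473--507.

\bibitem[Fér10]{Fer10}
V.~Féray, \emph{Stanley's formula for characters of the symmetric group},
Ann. Comb. \textbf{13} (2010), 453--461.

\bibitem[Fér15]{Fer15}
V.~Féray, \emph{Cyclic inclusion-exclusion}, SIAM J. Discrete Math.
\textbf{29} (2015), 2284--2311. Numbering as in arXiv:1410.1772.

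\bibitem[FŚ11]{FS11}
V.~Féray and P.~Śniady, \emph{Asymptotics of characters of symmetric groups
related to Stanley character formula}, Ann. of Math. (2) \textbf{173} (2011),
887--906. Numbering as in arXiv:math/0701051.

\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press,
1993.

\bibitem[IO02]{IO02}
V.~Ivanov and G.~Olshanski, \emph{Kerov's central limit theorem for the
Plancherel measure on Young diagrams}, in: Symmetric functions 2001: surveys of
developments and perspectives, Kluwer, 2002, 93--151.

\bibitem[Law88]{Law88}
J.~Lawrence, \emph{Valuations and polarity}, Discrete Comput. Geom.
\textbf{3} (1988), 307--324.

\bibitem[Law97]{Law97}
J.~Lawrence, \emph{A short proof of Euler's relation for convex polytopes},
Canad. Math. Bull. \textbf{40} (1997), 471--474.

\bibitem[Lov83]{Lov83}
L.~Lovász, \emph{Submodular functions and convexity}, in: Mathematical
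programming: the state of the art, Springer, 1983, 235--257.

\bibitem[Pos09]{Pos09}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res.
Not. (2009), 1026--1106.

\bibitem[PK93]{PK93}
A.~V. Pukhlikov and A.~G. Khovanskii, \emph{Finitely additive measures of
virtual polytopes}, St. Petersburg Math. J. \textbf{4} (1993), 337--356.

\bibitem[Sta06]{Sta06}
R.~P. Stanley, \emph{A conjectured combinatorial interpretation of the
normalized irreducible character values of the symmetric group},
arXiv:math/0606467.

\end{thebibliography}

\end{document}
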